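\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\reg}{reg}
\newcommand{\Sig}{^{[\Sigma]}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}

\title{The worst-case complexity of signature Gr\"obner basis algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the cost of signature-based Gr\"obner basis algorithms without any
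regularity assumption on the input. Given $r$ polynomials of degree at most $d$
in $n\ge2$ variables over a field, and any compatible monomial and module
orderings, there is a signature Gr\"obner basis of degree at most
$(d+1)^{2^{n-1}}$. We deduce that Faug\`ere's F5 algorithm stops after
$r^{O(1)}(d+1)^{O(n2^n)}$ operations, which is polynomial for fixed $n$. The
analysis covers every rewriting rule and, with complete reductions and a
slightly larger exponent, every monomial ordering and the size of rational
coefficients.

For homogeneous input in generic coordinates and the degree reverse
lexicographic ordering, the degrees are controlled by the Castelnuovo--Mumford
regularity.

We also prove two lower bounds. A signature Gr\"obner basis can be doubly
exponential even when all intermediate ideals and colon ideals have small
Gr\"obner bases. If pairs may be selected in an arbitrary order, the running
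time has no primitive recursive bound.
\end{abstract}

\section{Introduction}

Gr\"obner bases underlie most exact computations with polynomial ideals, and
their worst-case size has long been understood. It can be doubly exponential in
the number of variables~\cite{MM82,Huynh}, and it is never
larger~\cite{MoMo,Dube}. In generic coordinates, the degree of a reverse
lexicographic basis is governed by the Castelnuovo--Mumford
regularity~\cite{BS}. Such degree bounds give complexity bounds for algorithms
based on Macaulay matrices~\cite{Lazard,KM}.

Faug\`ere's F5 algorithm~\cite{F5}, which builds on the use of syzygies
in~\cite{MMT}, introduced signatures in order to predict reductions to zero. It
gave rise to a large family of algorithms~\cite{AP,GVW,RS,ER,Lairez}, surveyed
in~\cite{EF}. These have been carried over to principal ideal domains~\cite{FV}
and, by Hofstadler and Verron, to free algebras over such rings~\cite{HV}.

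Much less is known about the cost of these algorithms, even for commutative
polynomials over a field. The termination of F5 remained open for a
decade~\cite{EGP}. The termination proofs for F5 and its
relatives~\cite{Huang,Galkin,PHW,ER,GVW} rest on Noetherianity and provide no
elementary bound. The closest earlier work is that of Bardet, Faug\`ere and
Salvy~\cite{BFS}, who give a fine analysis of a matrix version of F5. That
version receives a degree bound as part of its input, and the analysis concerns
homogeneous regular sequences in simultaneous Noether position. To our
knowledge, no elementary bound was known for general input, either for the
running time or for the size of the output.

There are two obstacles. First, a signature Gr\"obner basis contains elements
which are redundant as polynomials, because the reductions that would remove
them are forbidden. Its size is not controlled by the size of the Gr\"obner
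bases of the ideals involved (Proposition~\ref{prop:separation}). Second, F5
need not compute a minimal signature Gr\"obner basis, and its superfluous
elements produce further pairs.

In this paper, we remove both obstacles. For $r$ polynomials of degree at most
$d$ in $n$ variables, we show that there is a signature Gr\"obner basis of
degree at most $(d+1)^{2^{n-1}}$, for every choice of compatible orderings
(Theorem~\ref{thm:degree}). We then show that F5, and the other algorithms based
on a rewriting rule or on the cover criterion, stop after
$r^{O(1)}(d+1)^{O(n2^n)}$ operations when the input is homogeneous or the
monomial ordering is graded (Theorem~\ref{thm:time}). The only further
hypothesis concerns the order in which pairs are selected. It holds for
selection by increasing signature, and for the selection by degree used in F5.
With complete reductions, a doubly exponential bound holds for all inputs and
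orderings, and also for the size of rational coefficients
(Theorem~\ref{thm:general}). So the worst-case complexity of F5 is doubly
exponential, and it is polynomial when $n$ is fixed.

The proof has two main steps. The sig-lead ratio~\cite{RS} of any one labeled
polynomial defines an ordering which interleaves leading monomials with
signatures. Letting this ratio vary, we find that a universal Gr\"obner basis of
the module of labeled polynomials is a signature Gr\"obner basis, so that
Hilbert function estimates become available. Next, we prove that every signature
processed by the algorithm is a least common multiple of signatures occurring in
a minimal basis.

Two complements are given. For homogeneous input in generic coordinates, we
extend the degree bound of Bayer and Stillman to signatures
(Theorem~\ref{thm:generic}). Finally, the cover criterion permits an arbitrary
selection of pairs~\cite{GVW,HV}, and we show that this freedom allows runs
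whose length is not primitive recursive (Proposition~\ref{prop:ackermann}). Some
hypothesis on the selection is therefore necessary.

\section{The labeled module}

Our notation is adapted from~\cite{HV}. Let $K$ be a field and
$A=K[x_1,\dots,x_n]$ with $n\ge2$. We fix nonzero polynomials $f_1,\dots,f_r$ of
degrees $d_1,\dots,d_r\le d$, where $d\ge1$, and we set
\[
  I_i=(f_1,\dots,f_i),\qquad I=I_r,\qquad D=(d+1)^{2^{n-1}}.
\]
Let $\Sigma$ be the free module with basis $\eps_1,\dots,\eps_r$, and let
$\alpha\mapsto\overline\alpha$ be the $A$-linear map sending $\eps_i$ to $f_i$.
A \emph{labeled polynomial} $f^{[\alpha]}$ is a pair with $f=\overline\alpha$.
It is a \emph{syzygy} if its polynomial part $f$ is zero.

We identify $f^{[\alpha]}$ with the element $f\eps_0+\alpha$ of
$F=A\eps_0\oplus\Sigma$. The labeled polynomials then form the submodule
$I\Sig\subseteq F$ generated by the $f_i\eps_0+\eps_i$, called the \emph{labeled
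module}. We put $\deg(u\eps_i)=\deg(u)+d_i$, with $d_0=0$. The degree of an
element of $F$ is the largest degree of its monomials.

The sets of monomials of $A$ and $\Sigma$ are written $M(A)$ and $M(\Sigma)$,
and the elements of $M(\Sigma)$ are called \emph{signatures}. Monomial and
module orderings are well-orderings preserved by multiplication. We fix a
monomial ordering $\le$ on $M(A)$ and a module ordering $\preceq$ on $M(\Sigma)$
which are \emph{compatible}: $u<v$ if and only if $u\eps_i\prec v\eps_i$. An
example is the position-over-term (PoT) ordering, which compares the indices $i$
first. The ordering $\le$ is \emph{graded} if it compares degrees first.

For $p=f^{[\alpha]}$ with $\alpha\ne0$, we write $\sig(p)$ for the largest
monomial of $\alpha$ and $\lm(p)$ for the largest monomial of $f$. If $f=0$,
then $\lm(p)=0$, which is taken to be smaller than every monomial. The set of
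leading monomials of nonzero elements of $I$ is written $\lm(I)$.

\section{Signature Gr\"obner bases}

The material in this section is standard, see~\cite{AP,RS,EF}. We include the
short proofs.

\begin{definition}
Let $p,q\in I\Sig$ and $v\in M(A)$. Assume that $\sig(vq)\prec\sig(p)$ and that
$\lm(vq)$ occurs in the polynomial part of $p$. Cancelling this monomial by
subtracting a scalar multiple of $vq$ is a \emph{regular reduction} of $p$ by
$q$. It is a \emph{top} reduction if $\lm(vq)=\lm(p)$.
\end{definition}

\begin{definition}
A set $G\subseteq I\Sig$ is a \emph{signature Gr\"obner basis} if, for each
$p\in I\Sig$ with $\lm(p)\neq0$, there are $q\in G$ and $v\in M(A)$ with
$\lm(vq)=\lm(p)$ and $\sig(vq)\preceq\sig(p)$. It is a \emph{full basis} if it
also contains a syzygy basis, that is, if the signature of each nonzero syzygy
is divisible by that of a syzygy in $G$.
\end{definition}

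For $\sigma\in M(\Sigma)$ and $m\in\lm(I)$, define
\[
  \lambda(\sigma)=\min\{\lm(p)\mid \sig(p)=\sigma\},\qquad
  \psi(m)=\min\{\sig(p)\mid \lm(p)=m\},
\]
where $p$ ranges over $I\Sig$. We call $p$ \emph{optimal} if
$\lm(p)=\lambda(\sig(p))$. For all $u\in M(A)$ we have
\begin{equation}\label{eq:sub}
  \lambda(u\sigma)\le u\lambda(\sigma),\qquad \psi(um)\preceq u\psi(m).
\end{equation}

\begin{lemma}\label{lem:bijection}
If $\lm(p)\ne0$, then $p$ is optimal if and only if $\sig(p)=\psi(\lm(p))$.
Hence $\lambda$ is a bijection from $\{\sigma\mid\lambda(\sigma)\ne0\}$ onto
$\lm(I)$, with inverse $\psi$.
\end{lemma}

\begin{proof}
If $q$ has the same signature as $p$ and a smaller leading monomial, then for a
suitable $c\in K$, the element $p-cq$ has the same leading monomial as $p$ and a
smaller signature. The converse follows by exchanging the roles of signature and
leading monomial.
\end{proof}

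\begin{definition}
A signature $\sigma$ is \emph{essential} if there is no factorization
$\sigma=u\tau$ with $u\ne1$ and $\lambda(\sigma)=u\lambda(\tau)$.
\end{definition}

Each $\eps_i$ is essential. By induction on the degree, every signature $\sigma$
has an essential divisor $\eta$ such that
\begin{equation}\label{eq:essential}
  \lambda(\sigma)=(\sigma/\eta)\,\lambda(\eta).
\end{equation}
The next lemma shows that the essential signatures are those of a minimal full
basis.

\begin{lemma}\label{lem:full}
For $G\subseteq I\Sig$, the following are equivalent:
\begin{enumerate}
\item $G$ is a full basis;
\item every signature is that of an optimal multiple $vq$, with $q\in G$ and
  $v\in M(A)$;
\item every essential signature is that of an optimal element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and let $\sigma$ be a signature. If $\lambda(\sigma)=0$, a multiple
of a syzygy in $G$ satisfies (2). Otherwise, some multiple $vq$ has
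$\lm(vq)=\lambda(\sigma)$ and $\sig(vq)\preceq\sigma$, and equality holds
because $\sigma=\psi(\lambda(\sigma))$. Conversely, (2) applied to
$\psi(\lm(p))$, or to the signature of a syzygy, gives (1).

If $vq$ is optimal, then both inequalities in
$\lambda(\sig(vq))\le v\lambda(\sig(q))\le\lm(vq)$ are equalities. So $v=1$ when
$\sig(vq)$ is essential, and (2) implies (3). The converse follows
from~\eqref{eq:essential}.
\end{proof}

\section{Hilbert functions}

In this section, we bound the degree of the ordinary Gr\"obner bases of
$I\Sig\subseteq F$. The argument follows the classical approach
of~\cite{MoMo,Dube}. Bounds of the same shape are known for ideals~\cite{HPS}
and, with a dependence on the rank, for modules~\cite{Liang}. Here the special
form of $I\Sig$ gives a bound which does not depend on $r$.

We use two facts about a standard graded $K$-algebra with Hilbert function $h$,
see~\cite[Sec.~4.2 and~4.3]{BH}. By Macaulay's theorem, if
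$h(z)=\sum_{j=l}^{z}\binom{k_j}{j}$ with $k_z>\dots>k_l\ge l\ge1$, then
$h(z+1)\le\sum_{j=l}^{z}\binom{k_j+1}{j+1}$. Moreover, its Hilbert polynomial
has a \emph{Gotzmann representation}
\begin{equation}\label{eq:gotzmann}
  P(z)=\sum_{i=1}^{\gamma}\binom{z+a_i-i+1}{a_i},\qquad
  a_1\ge\dots\ge a_\gamma\ge0 .
\end{equation}
For $z\ge\gamma$, the $i$-th summand equals $\binom{z+a_i-i+1}{z-i+1}$. Thus,
for any $P$ of the form~\eqref{eq:gotzmann} with $\gamma\ge1$ and any such
Hilbert function $h$,
\begin{equation}\label{eq:macaulay}
  z\ge\gamma\ \text{ and }\ h(z)=P(z)\quad\Longrightarrow\quad h(z+1)\le P(z+1).
\end{equation}

\begin{lemma}\label{lem:gotzmann}
Let $P_s(z)=\binom{z+d+s}{s}-\binom{z+s}{s}$. If~\eqref{eq:gotzmann} is a
representation of $P_n$, then $\gamma+d\le D$.
\end{lemma}

\begin{proof}
Let $\gamma_s$ be the number of indices $i$ with $a_i\ge n-s$. Then
$\gamma_n=\gamma$, and $\gamma_0=0$ because $P_n$ has degree $n-1$. Since
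$P_s(z)-P_s(z-1)=P_{s-1}(z)$, taking differences $n-s$ times gives
\[
  P_s(z)=\sum_{k=0}^{s-1}\ \sum_{\gamma_{s-k-1}<i\le\gamma_{s-k}}
  \binom{z+k-i+1}{k}\qquad(1\le s\le n).
\]
At $z=-1$, the left side is $\binom{d+s-1}{s}$ and the summand is
$(-1)^k\binom{i-1}{k}$. The inner sum is therefore
$(-1)^k\bigl(\binom{\gamma_{s-k}}{k+1}-\binom{\gamma_{s-k-1}}{k+1}\bigr)$, and
Pascal's rule yields
\[
  \gamma_s=\binom{d+s-1}{s}+\sum_{k=1}^{s-1}(-1)^{k-1}\binom{\gamma_{s-k}+1}{k+1}.
\]
In particular $\gamma_1=d$ and $\gamma_2=d^2+d$. With $D_s=(d+1)^{2^{s-1}}$, we
have $\gamma_1+1=D_1$ and $\gamma_2+d\le D_2$.

We prove $\gamma_s+d\le D_s$ for $s\ge3$ by induction. We have
$D_{s-k}^{k+1}\le D_s$, as $k+1\le2^k$, and
$D_s\ge(d+1)^{s+1}\ge4(d^s+d)$. Dropping the negative terms, we obtain
\[
  \gamma_s+d\le d^s+d+D_s\Bigl(\frac1{2!}+\frac1{4!}+\cdots\Bigr)
  \le(0.25+0.55)\,D_s. \qedhere
\]
\end{proof}

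\begin{proposition}\label{prop:module}
For every module ordering on $F$, the module $I\Sig$ has a Gr\"obner basis whose
elements have degree at most $D$.
\end{proposition}

\begin{proof}
Let $A'=A[x_0]$, let $F'$ be the graded free $A'$-module on
$\eps_0,\dots,\eps_r$, and let $N\subseteq F'$ be generated by the
$f_i^h\eps_0+\eps_i$, where $f_i^h$ is the homogenization of $f_i$. Order the
monomials of $F'$ by degree, and then by their images in $F$ under $x_0=1$. Each
element of $I\Sig$ is the image of a homogeneous element of $N$, and leading
monomials correspond. So it suffices to show that the initial module
$\bigoplus_iJ_i\eps_i$ of $N$ is generated in degree at most $D$.

Since $F'/N\cong A'$, the quotient by the initial module has Hilbert series
$(1-t)^{-n-1}$. It has dimension $n+1$, so some $J_j$ is zero. Replacing this
$J_j$ by $(x_0^{d-d_j})$ gives a monomial submodule $U$ such that $F'/U$ has
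Hilbert series $(1-t^d)(1-t)^{-n-1}$. Thus exactly $P_n(z)$ monomials of degree
$z+d$ lie outside $U$, for each $z\ge0$. It is enough to bound the degrees of
the minimal generators of $U$.

Let $B$ be any set of monomials of $F'$ closed under taking divisors, and let
$b_1,\dots,b_l$ be its elements of degree $d$. Every element of $B$ of larger
degree is divisible by one of them. Let $O_i$ be the set of monomials $u$ such
that $ub_i$ lies in $B$ and is divisible by none of $b_1,\dots,b_{i-1}$. Each
$O_i$ is closed under taking divisors. Writing the $O_i$ in disjoint sets of
variables, their union is the monomial basis of a standard graded algebra. For
$z\ge1$, its Hilbert function $h_B(z)$ counts the elements of $B$ of degree
$z+d$.

Taking for $B$ the monomials outside $U$ shows that $P_n$ has a
representation~\eqref{eq:gotzmann}. Suppose that $U$ has a minimal generator of
degree $z+d+1$ with $z\ge\gamma$. After adding it to $B$, the set is still
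closed under taking divisors, and we have $h_B(z)=P_n(z)$ and
$h_B(z+1)=P_n(z+1)+1$. This contradicts~\eqref{eq:macaulay}. So $U$ is generated
in degree at most $\gamma+d$, and Lemma~\ref{lem:gotzmann} applies.
\end{proof}

\section{Degree bound}

A signature Gr\"obner basis has to respect two orderings at once, whereas a
Gr\"obner basis of $I\Sig$ respects only one. The two notions are linked by
letting the ordering on $F$ depend on the element to be reduced.

\begin{theorem}\label{thm:universal}
If $G$ is a Gr\"obner basis of $I\Sig$ for every module ordering on $F$, then
$G$ is a full basis for every pair of compatible orderings $\le$ and $\preceq$.
\end{theorem}

\begin{proof}
Let $p\in I\Sig$ with $m=\lm(p)\ne0$ and $\sigma=\sig(p)$. Map the monomials of
$F$ to $M(\Sigma)\times\{0,1\}$ by
\[
  \tau\longmapsto(m\tau,0)\quad\text{for }\tau\in M(\Sigma),\qquad
  u\eps_0\longmapsto(u\sigma,1)\quad\text{for }u\in M(A),
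\]
and compare the images lexicographically. The map is injective and commutes with
multiplication by monomials, so this defines a module ordering on $F$. It
restricts to $\preceq$ on $\Sigma$ and, by compatibility, to $\le$ on $A\eps_0$.

For this ordering, the leading monomial of $p$ is $m\eps_0$. Hence there are
$q\in G$ and $v\in M(A)$ such that $vq$ has leading monomial $m\eps_0$. This
means that $\lm(vq)=m$ and $m\sig(vq)\preceq m\sigma$. So
$\sig(vq)\preceq\sig(p)$, and $G$ is a signature Gr\"obner basis.

Finally, extend $\le$ and $\preceq$ to $F$ by placing all monomials of $A\eps_0$
above $M(\Sigma)$. The elements of $I\Sig$ with leading monomial in $M(\Sigma)$
are then exactly the nonzero syzygies, so $G$ contains a syzygy basis.
\end{proof}

\begin{remark}
The proof never divides by a coefficient. With leading terms in place of leading
monomials, it applies to strong Gr\"obner bases over a principal ideal domain,
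and produces strong signature Gr\"obner bases in the sense of~\cite{FV,HV}. The
quantitative results of this paper are for fields only.
\end{remark}

\begin{theorem}\label{thm:degree}
The labeled polynomials of degree at most $D=(d+1)^{2^{n-1}}$ form a full basis.
Every essential signature is that of an optimal labeled polynomial of degree at
most $D$. In particular, a minimal signature Gr\"obner basis has at most
$\binom{D+n}{n}$ elements.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:module} and
Theorem~\ref{thm:universal}, and the second from Lemma~\ref{lem:full}. A minimal
signature Gr\"obner basis has one element for each essential $\eta$ with
$\lambda(\eta)\ne0$. The monomials $\lambda(\eta)$ have degree at most $D$, and
they are distinct by Lemma~\ref{lem:bijection}.
\end{proof}

\section{Algorithm}

\subsection{Description}\label{sec:description}

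We analyse Algorithm~\ref{algo}, a permissive form of the rewrite basis
algorithm of Eder and Roune~\cite{ER}, see also~\cite{PHW,EF}. It is stated with
labeled polynomials, but only their polynomial parts and signatures are stored.

Each element receives a \emph{rank}, in some totally ordered set, when it enters
the basis $G$. A multiple $up$, with $u\in M(A)$ and $p\in G$, is
\emph{rewritable} if $\sig(up)$ is divisible by the signature of an element of
$G$ of strictly larger rank than $p$. A \emph{regular pair} is a pair $(up,vq)$
of such multiples with
\[
  \gcd(u,v)=1,\qquad \lm(up)=\lm(vq)\ne0,\qquad \sig(up)\succ\sig(vq).
\]
Its signature is $\sig(up)$. Two elements $p=f^{[\alpha]}$ and $q=g^{[\beta]}$
with $f,g\neq0$ and $\lm(q)\sig(p)\ne\lm(p)\sig(q)$ have the \emph{trivial
syzygy} $0^{[g\alpha-f\beta]}$. Its signature is the larger of these two
products.

\begin{algorithm}[ht]
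\caption{Signature Gr\"obner basis with a rewriting rule}\label{algo}
\KwIn{nonzero polynomials $f_1,\dots,f_r\in A$}
\KwOut{a full basis of $I\Sig$}
$G\leftarrow\{f_1^{[\eps_1]},\dots,f_r^{[\eps_r]}\}$;
$P\leftarrow$ the regular pairs of $G$\;
\While{true}{
  optionally, add to $G$ trivial syzygies of its elements\;
  remove from $P$ all pairs whose first member is rewritable and, optionally,
  pairs whose second member is rewritable\;
  \lIf{$P=\emptyset$}{\Return $G$}\label{line:test}
  select $(up,vq)\in P$\;
  $g\leftarrow$ result of regular reductions of $up$ by $G$, starting with a top
  reduction and cancelling monomials in decreasing order\;\label{line:reduce}
  add $g$ to $G$, with a rank larger than that of $p$\;
  add to $P$ the regular pairs involving $g$\;
}
\end{algorithm}

The reduction in line~\ref{line:reduce} may stop at any point after its first
step. It is \emph{complete} if it continues as long as a regular reduction is
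possible. The selected pair leaves $P$ in the next iteration, since $g$ makes
$up$ rewritable.

\begin{definition}
The selection is \emph{orderly} if, whenever a pair of signature $\sigma$ is
selected, each proper divisor of $\sigma$ is smaller than the signatures of all
pairs in $P$.
\end{definition}

Selecting a pair of minimal signature is orderly. If the $f_i$ are homogeneous,
then so are all labeled polynomials in a run, and their leading monomials and
signatures depend only on comparisons within one degree. We may then assume that
$\le$ and $\preceq$ compare degrees first, so that selecting any pair of minimal
degree is orderly. Likewise, for PoT, so is selecting any pair of minimal degree
among those of minimal index.

The usual algorithms correspond to the following choices of ranks. In each case,
the trivial syzygies which are used receive the highest rank.

\paragraph{Cover criterion.}
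Give all syzygies the highest rank, and otherwise rank $p$ below $q$ when
$\lm(q)\sig(p)\prec\lm(p)\sig(q)$. Then $up$ is rewritable exactly when another
multiple has the same signature and a smaller leading monomial. This is the
cover criterion of~\cite{GVW}, which is extended to rings in~\cite{FV,HV}. The
algorithms of~\cite{AP,RS} are based on the same ranking.

\paragraph{F5.}
The original algorithm~\cite{F5} takes homogeneous input, uses PoT, and selects
pairs by index and then by degree. Its rewriting rule ranks elements by their
time of creation. It first creates an S-polynomial, which is an iteration with a
single reduction step, and reduces it later. Each later top reduction is an
iteration with $u=1$, whose result is ranked immediately above the element it
supersedes. All multiples of a superseded element are rewritable. When F5 meets
a reducer of larger signature, it creates a new S-polynomial, which is an
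iteration with $v=1$. Thus a run of F5 is an orderly run of
Algorithm~\ref{algo}, up to regular reductions of lower terms. These change no
signature, leading monomial or degree, so they do not affect
Theorem~\ref{thm:time} below.

\subsection{Correctness and selected signatures}

Three facts follow directly from the definition. A rewritable multiple stays
rewritable as $G$ grows. If $up$ is not rewritable and $u'$ divides $u$, then
$u'p$ is not rewritable. Every signature $\tau$ is that of a multiple which is
not rewritable: take an element of maximal rank among those whose signature
divides $\tau$. The following invariant is the usual one, compare~\cite{ER}.

\begin{lemma}\label{lem:invariant}
At line~\ref{line:test}, let $\tau$ be smaller than the signatures of all pairs
in $P$. Then every multiple of signature $\tau$ which is not rewritable is
optimal. In particular, if the algorithm stops, it returns a full basis.
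\end{lemma}

\begin{proof}
Suppose that some multiple $up$ is neither rewritable nor optimal, and choose
one of minimal signature. It suffices to find a pair of signature $\sig(up)$
in $P$.

Let $m=\lm(up)$, which is nonzero. By Lemma~\ref{lem:bijection}, we have
$\psi(m)\prec\sig(up)$. Choose a multiple $vq$ of signature $\psi(m)$ which is
not rewritable. By minimality it is optimal, so $\lm(vq)=m$. Let $w=\gcd(u,v)$.
The multiple $(u/w)p$ is not rewritable. It is not optimal either, since it has
a regular top reduction by $q$. By minimality, $w=1$. Hence $(up,vq)$ is a
regular pair. It was added to $P$ and never removed, because neither of its
members is rewritable.

The last claim follows from Lemma~\ref{lem:full}.
\end{proof}

The next proposition controls the elements that a minimal basis would not
contain.

\begin{proposition}\label{prop:lcm}
If the selection is orderly, the signature of every selected pair is a least
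common multiple of essential signatures. With the cover criterion, it is itself
essential.
\end{proposition}

\begin{proof}
Let $(up,vq)$ be selected and let $\sigma=\sig(up)$. Then $up$ is not
rewritable, and $\lm(up)>\lambda(\sigma)$ since $up$ has a regular top
reduction. Choose an essential divisor $\eta$ of $\sigma$
satisfying~\eqref{eq:essential}, and write
\[
  \tau=\lcm(\eta,\sig(p))=\sig(u'p).
\]
Suppose that $\tau$ is a proper divisor of $\sigma$. The multiple $u'p$ is not
rewritable, and the selection is orderly, so $u'p$ is optimal by
Lemma~\ref{lem:invariant}. With~\eqref{eq:sub}, this gives the contradiction
\[
  \lm(up)=(\sigma/\tau)\,\lambda(\tau)\le(\sigma/\eta)\,\lambda(\eta)
  =\lambda(\sigma).
\]
Hence $\sigma=\lcm(\eta,\sig(p))$. As $p$ is not a syzygy, $\sig(p)$ is some
$\eps_i$ or the signature of a pair selected earlier. The first claim follows by
induction.

If $\eta\ne\sigma$, Lemma~\ref{lem:invariant} provides an optimal multiple of
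signature $\eta$. Its product with $\sigma/\eta$ has signature $\sigma$ and
leading monomial $\lambda(\sigma)<\lm(up)$. With the cover criterion, this would
make $up$ rewritable.
\end{proof}

\subsection{Complexity}

We count arithmetic operations in $K$, together with arithmetic operations and
comparisons on monomials and comparisons of ranks. The constants in $O(\cdot)$
are absolute.

\begin{theorem}\label{thm:time}
Assume that the selection is orderly, and that the $f_i$ are homogeneous or
$\le$ is graded. Let $E\ge d$ bound the degrees of the essential signatures. Put
$\Delta=nE$, or $\Delta=E$ if the cover criterion is used. Then
Algorithm~\ref{algo} only computes polynomials of degree at most $\Delta$, and
it returns a full basis after $\bigl(r\binom{\Delta+n}{n}\bigr)^{O(1)}$
operations. In particular, the number of operations is at most
\[
  r^{O(1)}\,(d+1)^{O(n2^n)}.
\]
\end{theorem}

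\begin{proof}
In a least common multiple $u\eps_i$ of essential signatures, each exponent of
$u$ is at most $E-d_i$. By Proposition~\ref{prop:lcm}, all selected signatures
therefore have degree at most $\Delta$. Under our assumptions, a reduction does
not increase the degree of a polynomial. By induction, the degree of each
polynomial part is at most that of its signature. So only
$T=\binom{\Delta+n}{n}$ monomials occur in the computed polynomials, and at most
$rT$ distinct signatures are selected.

We claim that each signature $\sigma$ is selected at most $T$ times. The pairs
added in an iteration have signatures at least as large as the selected one, so
the least signature in $P$ never decreases. As the selection is orderly, once
$\sigma$ has been selected, no proper divisor of $\sigma$ is selected again. Let
$g$ be the result of a selection of $\sigma$. Until $\sigma$ is selected next,
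$g$ has a larger rank than every other element of $G$ which is not a syzygy and
whose signature divides $\sigma$. The first member of the next such pair is thus
$g$ itself, and the leading monomial decreases. This proves the claim.

Hence there are at most $rT^2$ selections, each followed by at most $T$
reduction steps. The numbers of trivial syzygies and of regular pairs are at
most quadratic in $r+rT^2$. The total cost is $(rT)^{O(1)}$, and the output is
correct by Lemma~\ref{lem:invariant}. By Theorem~\ref{thm:degree} we may take
$E=D$, and then $T\le(3(D+1))^n$.
\end{proof}

For inhomogeneous input and orderings such as the lexicographic one, reductions
can increase degrees. This is controlled by a standard weight argument,
compare~\cite{KM}.

\begin{lemma}\label{lem:weights}
Let $\delta\ge1$. Reducing a polynomial of degree at most $2\delta$ by
polynomials of degree at most $\delta$, any number of times, only produces
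monomials of degree at most $(n\delta)^n$.
\end{lemma}

\begin{proof}
Consider the polyhedron of all $w\in\mathbb R^n$ such that $w\cdot(b-a)\ge1$
whenever $x^a<x^b$ have degree at most $\delta$. No nonempty sum of such vectors
$b-a$ vanishes, because $<$ is preserved by multiplication. So the polyhedron is
nonempty by Farkas' lemma. It is contained in $[1,\infty)^n$, so it has a vertex
$w$, and Cramer's rule gives $w_j\le n!\,\delta^{n-1}$. A reduction replaces a
monomial by monomials of smaller $w$-weight. All weights, and hence all degrees,
are thus at most $2\,n!\,\delta^n\le(n\delta)^n$.
\end{proof}

\begin{theorem}\label{thm:general}
Assume that a pair of minimal signature is always selected, that reductions are
complete, and that nonzero results are made monic. Then, for every input and all
compatible orderings, Algorithm~\ref{algo} returns a full basis after
$r^{O(1)}(d+1)^{O(n^32^n)}$ operations. If $K=\mathbb Q$ and the $f_i$ have
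integer coefficients of at most $b$ bits, then all coefficients occurring in the
run have at most $b\,(d+1)^{O(n^32^n)}$ bits.
\end{theorem}

\begin{proof}
Put $\delta_0=nD$, $\delta_1=(n\delta_0)^n$, $\delta_2=(n\delta_1)^n$ and
$T=\binom{\delta_2+n}{n}=D^{O(n^3)}$. Let $\sigma$ be a selected signature. Its
degree is at most $\delta_0$, by Proposition~\ref{prop:lcm} and
Theorem~\ref{thm:degree}.

Let $V_\sigma$ be the $K$-span of the $\overline\tau$ with $\tau\prec\sigma$. By
Lemma~\ref{lem:invariant}, each such $\tau$ is the signature of an optimal
multiple. So the monomials that can be cancelled in line~\ref{line:reduce} are
exactly the $m\in\lm(I)$ with $\psi(m)\prec\sigma$, which are the leading
monomials of $V_\sigma$. Consequently, the polynomial part of $g$ is a scalar
multiple of the unique element $N_\sigma\in\overline\sigma+V_\sigma$ containing
none of these monomials.

The same polynomial $N_\sigma$ is obtained by completely reducing
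$\overline\sigma^{[\sigma]}$ by the full basis of Theorem~\ref{thm:degree}. By
Lemma~\ref{lem:weights}, this second computation stays in degree at most
$\delta_1$. Hence all polynomial parts in $G$ have degree at most $\delta_1$. In
a regular pair, $u$ divides $\lm(q)$, so the polynomial part of $up$ has degree
at most $2\delta_1$. By Lemma~\ref{lem:weights} again, line~\ref{line:reduce}
stays in degree at most $\delta_2$. The count in the proof of
Theorem~\ref{thm:time} now gives $(rT)^{O(1)}$ operations.

The second computation also shows that $N_\sigma-\overline\sigma$ lies in the
span $V\subseteq V_\sigma$ of those $\overline\tau$ with $\tau\prec\sigma$ and
$\deg\tau\le\delta_1+D\le\delta_2$. So $N_\sigma$ is the remainder of
$\overline\sigma$ modulo an echelon basis of $V$. By Cramer's rule, it is
proportional to a vector of minors, of order at most $T$, of a matrix whose
entries are input coefficients. Over $\mathbb Q$, each polynomial in $G$ thus
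has numerators and a common denominator of $O(T(b+\log T))$ bits. Each of the at
most $T$ steps in line~\ref{line:reduce} adds $O(T(b+\log T))$ bits to the
numerators and to the common denominator of the polynomial being reduced.
\end{proof}

\section{Generic coordinates}

In this section, the $f_i$ are homogeneous of positive degree, and $\le$ is the
degree reverse lexicographic ordering with $x_1>\dots>x_n$. We consider two
module orderings. One is PoT. The other, which we call \emph{reverse
lexicographic}, orders the $u\eps_i$ first by $ux_1^{d_i}$ and then by $i$. In
generic coordinates $\lm(f_i)=x_1^{d_i}$, and this is the Schreyer ordering.

Let $\mm_k=(x_{k+1},\dots,x_n)$. The coordinates are \emph{adapted} to a
finitely generated graded module $Q$ if, for $1\le k\le n$, multiplication by
$x_k$ on $Q/\mm_kQ$ has a kernel of finite length. Over an infinite field, this
holds after a generic linear change of coordinates. If the kernel $(0:_Qx)$ of a
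linear form $x$ has finite length, then
$\reg Q=\max(\reg(0:_Qx),\reg Q/xQ)$~\cite[Prop.~20.20]{Eisenbud}. So in adapted
coordinates, all the kernels above vanish in degrees larger than $\reg Q$. The
following lemma is the argument of Bayer and Stillman~\cite{BS}.

\begin{lemma}\label{lem:stable}
Let $L$ be $A$ or $\Sigma$, with the reverse lexicographic ordering. Let
$U\subseteq L$ be a graded submodule such that the coordinates are adapted to
$L/U$. Let $\tau\notin\mm_kL$ be a monomial with $\deg\tau>\reg(L/U)$, and with
$\deg\tau\ge d$ if $L=\Sigma$. If $x_k\tau$ is a leading monomial of $U$, then
so is $\tau$.
\end{lemma}

\begin{proof}
Let $\alpha\in U$ be homogeneous with leading monomial $x_k\tau$. Then
$\alpha\in\mm_{k-1}L$, by the choice of ordering if $k\ge2$ and for degree
reasons if $k=1$. So $\alpha\equiv x_k\beta$ modulo $\mm_kL$, where $\beta$
involves only $x_1,\dots,x_k$ and has leading monomial $\tau$. Since
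$\deg\beta>\reg(L/U)$, we get $\beta\in U+\mm_kL$. The monomials of $\mm_kL$ of
this degree are smaller than $\tau$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:generic}
All essential signatures have degree at most $E$ in each of the following cases:
\begin{enumerate}
\item $\preceq$ is reverse lexicographic, the coordinates are adapted to $A/I$
  and to $I$, and $E=\max(d,1+\reg I)$;
\item $\preceq$ is PoT, the coordinates are adapted to $A/I$ and to each
  $I_i/I_{i-1}$, and $E=\max(d,1+\max_i\reg I_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to homogeneous components shows that $\psi$ preserves degrees. We first
claim that, for a signature $\tau\notin\mm_k\Sigma$ of degree at least $E$,
\begin{equation}\label{eq:syzstable}
  \lambda(x_k\tau)=0\quad\Longrightarrow\quad\lambda(\tau)=0.
\end{equation}
In case (1), apply Lemma~\ref{lem:stable} to the kernel of $\Sigma\to I$. In
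case (2), we have $\lambda(u\eps_i)=0$ if and only if $u\in\lm(I_{i-1}:f_i)$.
The lemma applies to this ideal, because $A/(I_{i-1}:f_i)$ is isomorphic to
$I_i/I_{i-1}$ with degrees lowered by $d_i$, and $\reg(I_i/I_{i-1})<E$.

Fix $e>E$. By~\eqref{eq:syzstable}, no signature $\sigma$ of degree $e$ with
$\lambda(\sigma)=0$ is essential. Let $S$ be the set of the other signatures of
degree $e$, and let $W$ be the set of monomials of degree $e$ in $\lm(I)$. Then
$\psi\colon W\to S$ is a bijection.

Write $m\in W$ as $m=x_km'$, where $x_k$ is the last variable occurring in $m$.
By Lemma~\ref{lem:stable}, we have $m'\in\lm(I)$, so we can define
$\theta(m)=x_k\psi(m')$. If $\psi(m')=u\eps_i$, then $m'\le u\lm(f_i)$, and both
sides have the same degree. Since $m'\notin\mm_k$, it follows that
$u\notin\mm_k$. Thus $\theta(m)$ determines $k$, and then $m$. Moreover,
$\theta(m)\in S$ by~\eqref{eq:syzstable}.

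So $\theta$ and $\psi$ are two bijections from $W$ onto the finite totally
ordered set $S$, and $\psi(m)\preceq\theta(m)$ for all $m$ by~\eqref{eq:sub}.
They are therefore equal. Every $\sigma\in S$ is thus of the form $x_k\psi(m')$
with $\lambda(\sigma)=x_km'$, and is not essential.
\end{proof}

\begin{corollary}
In generic coordinates over an infinite field, F5 stops after $(rE^n)^{O(1)}$
operations, with $E$ as in case (2). If $A/I$ has finite dimension over $K$,
then an orderly run with the Schreyer ordering and the cover criterion stops
after $(r(d+1)^n)^{O(1)}$ operations.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:time} and~\ref{thm:generic}. For the second claim, use
the Macaulay bound $\reg I\le n(d-1)+1$, see~\cite{Lazard}.
\end{proof}

\section{Lower bounds}

\subsection{Size of the basis}

Building on~\cite{MM82}, Huynh~\cite{Huynh} gave ideals with $O(\ell)$ variables
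and $O(\ell)$ generators of bounded degree whose Gr\"obner bases have
$2^{2^{\Omega(\ell)}}$ elements. This remains true after homogenizing the
generators and the ordering. So a doubly exponential running time cannot be
avoided. The next proposition shows that, with signatures, this cost can arise
even when all the ideals met by an incremental algorithm are simple.

\begin{proposition}\label{prop:separation}
Let $\mathfrak a\subseteq K[X]$ be generated by $k$ forms of positive degree at
most $e$, and fix a monomial ordering on $K[X]$. There are $r=O(k^2)$ forms
$f_i$ in $|X|+2k+4$ variables and a monomial ordering such that, for PoT:
\begin{enumerate}
\item all ideals $I_i$ and $I_{i-1}:f_i$ have Gr\"obner bases with $O(k^2)$
  elements of degree at most $e+2$;
\item every signature Gr\"obner basis has at least as many elements as the
  reduced Gr\"obner basis of $\mathfrak a$.
\end{enumerate}
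\end{proposition}

\begin{proof}
Let $g_1,\dots,g_k$ be the generators and $e_1,\dots,e_k$ their degrees. Adjoin
variables $z,t,y_0,\dots,y_k,w_0,\dots,w_k$. Compare monomials by degree, then
reverse lexicographically in these variables, and then by the given ordering on
$K[X]$. Let $\mathfrak n$ be the ideal generated by the $y_i$ and $w_i$. The
input consists of the quadratic monomials generating $\mathfrak n^2$, followed
by
\[
  p_0=zy_0-tw_0,\qquad p_i=zt^{e_i}y_i-tg_iw_0-t^{e_i+1}w_i\quad(1\le i\le k),
\]
and finally $f_r=z$.

The leading monomial of each $p_i$ is its first term. Every S-polynomial of two
of $f_1,\dots,f_{r-1}$ lies in $\mathfrak n^2$, so each initial segment of this
sequence is a Gr\"obner basis. The last ideal is monomial:
\[
  I=\mathfrak n^2+(z,\,tw_0,\,t^{e_1+1}w_1,\dots,t^{e_k+1}w_k).
\]
The colon ideals of the quadratic monomials are generated by monomials of degree
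at most $2$ in the $y_i,w_i$. The $p_i$ are linearly independent over
$K[X,z,t]$, and they remain independent over $K[X,t]$ after setting $z=0$. So
the colon ideal of each $p_i$ is $\mathfrak n$, and $I_{r-1}:z=I_{r-1}$. This
proves (1).

Let $m$ be a monomial in $X$. From $tmw_0=my_0f_r-mp_0$ we get
$\psi(tmw_0)\preceq my_0\eps_r$. We claim that this inequality is strict if and
only if $m\in\lm(\mathfrak a)$. If $m=\lm(\sum_{i\ge1} b_ig_i)$, with forms
$b_i\in K[X]$ of degree $\deg m-e_i$, then
$\sum_{i\ge1} b_i(t^{e_i}y_if_r-p_i)$ has leading monomial $tmw_0$ and a smaller
signature.

Conversely, assume that the inequality is strict. Keeping only the homogeneous
part which is linear in the $y_i,w_i$, we find a polynomial
$cz-\sum_{i\ge0}b_ip_i$ with leading monomial $tmw_0$, where $b_i\in K[X,z,t]$
and all monomials of $c$ are smaller than $my_0$. This polynomial has no term
containing $y_0$, so $b_0$ is the coefficient of $y_0$ in $c$. Hence all
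monomials of $b_0$ are smaller than $m$. Now take the coefficient of $w_0$, set
$z=0$, divide by $t$ and set $t=0$. The result is
$(b_0+\sum_{i\ge1}b_ig_i)|_{z=t=0}$, and its leading monomial is $m$. Thus
$m\in\lm(\mathfrak a)$, proving the claim.

Let $m$ be a minimal generator of $\lm(\mathfrak a)$, and suppose that
$\psi(tmw_0)=u\tau$ with $u\ne1$ and $tmw_0=u\lambda(\tau)$. Since
$\lambda(\tau)\in\lm(I)$, we have $\lambda(\tau)=tm'w_0$ with $m=um'$. The claim
for $m'$ gives $\tau=m'y_0\eps_r$, so $\psi(tmw_0)=my_0\eps_r$. This contradicts
the claim for $m$. Hence $\psi(tmw_0)$ is essential, and (2) follows from
Lemma~\ref{lem:full}.
\end{proof}

\subsection{Arbitrary selection strategies}

The following construction adapts the weak computation of Ackermann's function
by Petri nets~\cite{MM81}. For the analogous question about Buchberger's
algorithm, see~\cite{Zom}.

\begin{proposition}\label{prop:ackermann}
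If the selection is unrestricted, the number of iterations of
Algorithm~\ref{algo} is not bounded by a primitive recursive function of $n$,
$r$ and $d$. This holds for homogeneous input, the degree reverse lexicographic
ordering and PoT, with any ranking, complete reductions and all trivial
syzygies.
\end{proposition}

\begin{proof}
Consider monomials in $a,c_1,\dots,c_k,s_0,\dots,s_k,t_0,\dots,t_k$ of total
degree one in the $s_i,t_i$. A rule $l\to l'$ replaces a factor $l$ by $l'$. We
use the rule $s_0\to t_0a^2$ of level $0$ and, for $1\le i\le k$, the following
rules of level $i$:
\[
  s_ia\to s_ic_i,\qquad s_i\to t_ia,\qquad t_ic_i\to s_{i-1},\qquad
  t_{i-1}\to t_i.
\]
Let $\Phi_0(j)=j+2$, and let $\Phi_i(j)$ be the $j$-th iterate of $\Phi_{i-1}$
evaluated at $1$. The function $k\mapsto\Phi_k(k)$ is a version of Ackermann's
function, and it has no primitive recursive bound. By induction on $i$, the
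rules transform $s_ia^j$ into $t_ia\,c_i^j$ and then into $t_ia^{\Phi_i(j)}$. So
there is a derivation $m_0,m_1,\dots,m_N$ with $m_0=s_ka^k$ and
$N\ge(\Phi_k(k)-k)/2$.

There is no infinite derivation. Otherwise, let $i$ be the highest level used
infinitely often. After the last use of a higher level, $s_i$ can persist for
only finitely many steps and cannot reappear. This excludes $i=0$. For $i\ge1$,
no further $c_i$ is then created, so the third rule is used finitely often, and
hence so is the fourth. This is a contradiction. It follows that $m_j$ does not
divide $m_{j'}$ for $j<j'$, since the steps between them could otherwise be
repeated forever.

Adjoin variables $z$ and $h$, with $h$ last. For each rule $l\to l'$, take as
input the homogeneous binomial $z^3l-h^el'$, where $e=3+\deg l-\deg l'\ge1$. Its
leading monomial is $z^3l$. The last input is $f_r=m_0$, and we let
$p_0=f_r^{[\eps_r]}$.

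Assume that the run has produced $p_0,\dots,p_j$ with $j<N$, where $p_i$ has
signature $z^{3i}\eps_r$ and polynomial part $m_i$ times a power of $h$. Let $q$
be the binomial of the rule leading from $m_j$ to $m_{j+1}$. Then $p_j$ and $q$
form a regular pair $(z^3p_j,vq)$, with $v$ not divisible by $z$. Neither member
is rewritable. Indeed, $p_j$ has the largest rank among the $p_i$, the
signatures of trivial syzygies of index $r$ involve a variable other than $z$,
and those of smaller index are divisible by $z$.

Select this pair. One reduction by $q$ gives $m_{j+1}$ times a power of $h$.
This monomial is divisible by no leading monomial of $G$, so the reduction is
complete, and we obtain $p_{j+1}$. The run thus has at least $N$ iterations, on
$4k+2$ polynomials of degree at most $\max(5,k+1)$ in $3k+5$ variables.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AP} A.~Arri and J.~Perry. The F5 criterion revised.
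\emph{J. Symbolic Comput.} 46 (2011), 1017--1029.

\bibitem{BFS} M.~Bardet, J.-C.~Faug\`ere, and B.~Salvy. On the complexity of the
$F_5$ Gr\"obner basis algorithm. \emph{J. Symbolic Comput.} 70 (2015), 49--70.

\bibitem{BS} D.~Bayer and M.~Stillman. A criterion for detecting $m$-regularity.
\emph{Invent. Math.} 87 (1987), 1--11.

\bibitem{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay Rings}, revised
edition. Cambridge University Press, 1998.

\bibitem{Dube} T.~W.~Dub\'e. The structure of polynomial ideals and Gr\"obner
bases. \emph{SIAM J. Comput.} 19 (1990), 750--773.

\bibitem{EF} C.~Eder and J.-C.~Faug\`ere. A survey on signature-based algorithms
for computing Gr\"obner bases. \emph{J. Symbolic Comput.} 80 (2017), 719--784.

\bibitem{EGP} C.~Eder, J.~Gash, and J.~Perry. Modifying Faug\`ere's F5 algorithm
to ensure termination. arXiv:1006.0318, 2010.

\bibitem{ER} C.~Eder and B.~H.~Roune. Signature rewriting in Gr\"obner basis
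computation. In \emph{Proceedings of ISSAC 2013}, 331--338.

\bibitem{Eisenbud} D.~Eisenbud. \emph{Commutative Algebra with a View Toward
Algebraic Geometry}. Springer, 1995.

\bibitem{F5} J.-C.~Faug\`ere. A new efficient algorithm for computing Gr\"obner
bases without reduction to zero ($F_5$). In \emph{Proceedings of ISSAC 2002},
75--83.

\bibitem{FV} M.~Francis and T.~Verron. On two signature variants of Buchberger's
algorithm over principal ideal domains. In \emph{Proceedings of ISSAC 2021},
139--146.

\bibitem{Galkin} V.~Galkin. Termination of original F5. arXiv:1203.2402, 2012.

\bibitem{GVW} S.~Gao, F.~Volny~IV, and M.~Wang. A new framework for computing
Gr\"obner bases. \emph{Math. Comp.} 85 (2016), 449--465.

\bibitem{HPS} A.~Hashemi, H.~Parnian, and W.~M.~Seiler. Degree upper bounds for
involutive bases. \emph{Math. Comput. Sci.} 15 (2021), 233--254.

\bibitem{HV} C.~Hofstadler and T.~Verron. Signature Gr\"obner bases in free
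algebras over rings. In \emph{Proceedings of ISSAC 2023}.
doi:10.1145/3597066.3597071.

\bibitem{Huang} L.~Huang. A new conception for computing Gr\"obner basis and its
applications. arXiv:1012.5425, 2010.

\bibitem{Huynh} D.~T.~Huynh. A superexponential lower bound for Gr\"obner bases
and Church--Rosser commutative Thue systems. \emph{Inform. and Control} 68
(1986), 196--206.

\bibitem{KM} K.~K\"uhnle and E.~W.~Mayr. Exponential space computation of
Gr\"obner bases. In \emph{Proceedings of ISSAC 1996}, 63--71.

\bibitem{Lairez} P.~Lairez. Axioms for a theory of signature bases.
arXiv:2210.13788, 2022.

\bibitem{Lazard} D.~Lazard. Gr\"obner bases, Gaussian elimination and resolution
of systems of algebraic equations. In \emph{Proceedings of EUROCAL 1983},
146--156.

\bibitem{Liang} Y.~Liang. Degree bounds for Gr\"obner bases of modules.
\emph{J. Symbolic Comput.} 111 (2022), 27--43.

\bibitem{MM81} E.~W.~Mayr and A.~R.~Meyer. The complexity of the finite
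containment problem for Petri nets. \emph{J. ACM} 28 (1981), 561--576.

\bibitem{MM82} E.~W.~Mayr and A.~R.~Meyer. The complexity of the word problems
for commutative semigroups and polynomial ideals. \emph{Adv. Math.} 46 (1982),
305--329.

\bibitem{MoMo} H.~M.~M\"oller and F.~Mora. Upper and lower bounds for the degree
of Gr\"obner bases. In \emph{Proceedings of EUROSAM 1984}, 172--183.

\bibitem{MMT} H.~M.~M\"oller, T.~Mora, and C.~Traverso. Gr\"obner bases
computation using syzygies. In \emph{Proceedings of ISSAC 1992}, 320--328.

\bibitem{PHW} S.~Pan, Y.~Hu, and B.~Wang. The termination of algorithms for
computing Gr\"obner bases. arXiv:1202.3524, 2012.

\bibitem{RS} B.~H.~Roune and M.~Stillman. Practical Gr\"obner basis computation.
In \emph{Proceedings of ISSAC 2012}. Extended version: arXiv:1206.6940.

\bibitem{Zom} W.~Zomervrucht. \emph{De complexiteit van Buchbergers algoritme}.
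Bachelor's thesis, Leiden University, 2010.

\end{thebibliography}
\end{document}
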